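\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Proj}{\operatorname{Proj}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Rational equivalence of lines on very general hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14C15. Secondary: 14J70, 14J45}
\keywords{Chow groups, lines, very general hypersurfaces}

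\begin{abstract}
We show that distinct lines on a very general hypersurface of degree $d$ in $\PP^n$ are never rationally equivalent if $n\le(5/3-\epsilon)d$ and $d$ is large in terms of $\epsilon$. In fact, every relation among lines in the Chow group has length at least linear in $d$. This extends the theorems of Voisin and of Chen, Lewis and Sheng from points to lines, and applies to Fano hypersurfaces of index up to almost $2d/3$. All lines are conjectured to have the same class once $n\ge 2d$. For every $n\le 2d-2$ we bound the locus swept out by equivalent lines, but we do not prove that it is empty in this whole range.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^n$ be a very general complex hypersurface of degree $d$, and let $\CH_1(X)_\QQ$ be its Chow group of one-cycles with rational coefficients. We show that any $m$ distinct lines on $X$ are linearly independent in $\CH_1(X)_\QQ$ provided that
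$$n+2m\le\left(\frac53-\epsilon\right)d$$
and $d$ is large in terms of $\epsilon>0$. In particular, the variety of lines on $X$ injects into $\CH_1(X)_\QQ$.

The corresponding problem for points goes back to Mumford \cite{Mumford}. Voisin proved that distinct points of $X$ have distinct classes in $\CH_0(X)_\QQ$ if $d\ge 2n+1$ \cite{Voisin94, Voisin96}, and Chen, Lewis and Sheng reached the optimal bound $d\ge 2n$ \cite{CLS}. Fakhruddin showed that any $m$ points are independent when $d$ is large \cite{Fakhruddin}. In lower degrees, Riedl and Yang proved that the points equivalent to some other point form a locus of codimension at least $d-n-1$ \cite{RiedlYang}.

When $d\le n$, all points of $X$ are equivalent, and the problem moves to one-cycles. Tian and Zong showed that lines generate $\CH_1(X)$ if $d<n$ \cite{TianZong}. Conjecturally $\CH_1(X)_\QQ=\QQ$ as soon as $n\ge 2d$ (see \cite{Paranjape}), and Esnault, Levine and Viehweg proved this for $n\ge\binom{d+1}{2}$ and $d\ge3$ \cite{ELV}. So the question of which lines are equivalent is of interest for $n<2d$. For threefolds one can use the Abel--Jacobi map. The lines on a cubic threefold embed in its intermediate Jacobian \cite{Beauville}, and the lines on a very general quintic threefold have distinct classes by the work of Griffiths \cite{Griffiths} and Harris \cite{Harris}. For $n\ge5$ the Abel--Jacobi map on one-cycles is zero, and we know of no earlier result separating all the lines on a Fano hypersurface.

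We also obtain bounds that apply in small degrees. Distinct lines are inequivalent if $n\le d$, or if $d\ge 6$ and $3n\le 4d-2$. For all $n\le 2d-2$, the lines equivalent to some other line sweep out a locus of codimension at least $2d-n-1$. We do not know whether such lines exist when $n$ lies between $5d/3$ and $2d-2$.

A Fano hypersurface has no holomorphic forms, so Mumford's method does not apply to it directly. We cut a relation among lines by a second hypersurface, and test the resulting zero-cycle against a form on an auxiliary variety with extra variables. We then move one of the lines inside a tangent hyperplane of $X$, so that only one point of the zero-cycle contributes. This reduces the problem to an estimate on Hilbert functions. The idea of adding variables in order to make a special configuration move is due to Riedl and Yang \cite{RiedlYang}. Their variables have degree one, and the constant $5/3$ comes from allowing variables of large degree. Our use of the $\GL_{n+1}$-action follows Voisin \cite{Voisin96}, and Lemma \ref{lem-jumps} is a variant of an argument of Clemens and Ran \cite{Clemens, ClemensRan}.

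\subsection*{Organization of the paper} Section \ref{sec-outside} gives the obstruction to a relation among lines and deduces the codimension bound. Section \ref{sec-main} analyzes the obstruction further and proves the main theorem.

\section{Independence outside a locus of positive codimension}\label{sec-outside}

Fix integers $n\ge3$, $d\ge2$ and $m\ge2$, and set
$$b=2d-n-m.$$
Let $S=\CC[x_0,\dots,x_n]$. A subscript on a graded ring or ideal denotes a graded piece. For $F\in S_d$, we write $X_F$ for the hypersurface $F=0$ and $J\subset S_{d-1}$ for the span of the partial derivatives of $F$.

\begin{definition}
A line on $X$ is {\em $m$-dependent} if its class in $\CH_1(X)_\QQ$ is a linear combination of the classes of at most $m-1$ other lines.
\end{definition}

For $k\le m$, let $U_k$ be the variety of tuples $(F,\ell_1,\dots,\ell_k)$, where $X_F$ is smooth and the $\ell_j$ are distinct lines on $X_F$. Given integers $c_1,\dots,c_k$ with $c_1\ne0$, the locus in $U_k$ where
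\begin{equation}\label{eq-relation}
c_1[\ell_1]+\dots+c_k[\ell_k]=0\quad\text{in }\CH_1(X_F)
\end{equation}
is a countable union of irreducible closed subsets. The locus is invariant under the connected group $\GL_{n+1}$, so we may take each of these subsets to be invariant. We call such a subset $Z$ a {\em family of relations} if it dominates $S_d$. There are countably many families of relations, and every $m$-dependent line on a very general hypersurface occurs as the line $\ell_1$ in one of them.

Let $Z$ be a family of relations. Choose a general point $z=(F,\ell_1,\dots,\ell_k)$ of $Z$ and a general point $p$ of $\ell=\ell_1$, and write $X=X_F$. Then $Z\to S_d$ is smooth at $z$, and $p\notin\ell_j$ for $j\ge2$. Let $\fp\subset S$ be the ideal of $p$, and let $H$ be the tangent hyperplane to $X$ at $p$. Choose coordinates in which
$$p=(1:0:\dots:0),\qquad \ell=\{x_2=\dots=x_n=0\},\qquad H=\{x_n=0\}.$$
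A tangent vector to $Z$ at $z$ determines a form $\dot F\in S_d$ and a first order deformation $v\in H^0(N_{\ell/\PP^n})$ of $\ell$. They satisfy
\begin{equation}\label{eq-tangent}
\dot F|_\ell+dF(v)=0.
\end{equation}
If $\dot F(p)=0$, then $v(p)$ lies in the $(n-2)$-dimensional space $N=T_pX/T_p\ell$. Let
$$E\subset \fp^2_d\oplus N$$
be the space of pairs $(\dot F,v(p))$ coming from tangent vectors with $\dot F\in\fp^2_d$, and set
$$Q=\fp^2_d/(E\cap\fp^2_d).$$

\begin{lemma}\label{lem-Q}
With this notation, the following hold.
\begin{enumerate}
\item The space $E$ surjects onto both $\fp^2_d$ and $N$.
\item The subspace $\fp_1\cdot(J\cap\fp)$ maps to zero in $Q$.
\item The lines $\ell_1$ of the family $Z$ sweep out a locus of codimension $\dim Q$ in a general hypersurface. In particular, $\dim Q\le n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first projection is onto because $Z\to S_d$ is smooth at $z$. Since $Z$ is invariant, every linear vector field $\xi$ gives a tangent vector with $\dot F=-\xi F$ and $v=\xi|_\ell$. We have $\partial_nF(p)\ne0$, and $\partial_jF(p)=0$ for $j<n$. Hence for $2\le j\le n-1$ there is a $y\in\fp_1$ such that $x_0\partial_jF+y\partial_nF\in\fp^2$. The values at $p$ of the vector fields $x_0\partial_j+y\partial_n$ span $N$, which proves (1). Part (2) follows by using vector fields with coefficients in $\fp_1$, since these vanish at $p$.

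By (1), we have $Q\cong(\fp_d^2\oplus N)/E\cong N/(E\cap N)$. Consider the map $(z,p)\mapsto(F,p)$ from the total space of the lines $\ell_1$ to the universal hypersurface. The image of its differential surjects onto $S_d$ and meets $T_pX$ in the preimage of $E\cap N$. Thus the differential has corank $\dim Q$, and (3) follows from generic smoothness.
\end{proof}

We need Voisin's relative form of Mumford's theorem.

\begin{theorem}[\cite{Voisin94}, {\cite[\S2]{CLS}}]\label{thm-Mumford}
Let $\VV\to B$ be a smooth projective morphism to a smooth variety, with fibers $V_t$. Let $\sigma_i$ be finitely many sections and $e_i$ integers such that $\sum e_i[\sigma_i(t)]=0$ in $\CH_0(V_t)$ for all $t\in B$. Then $\sum e_i\,\sigma_i^*\Xi=0$ for every regular differential form $\Xi$ on $\VV$.
\end{theorem}

In \cite{CLS} this is stated for forms of degree $\dim B$. For a form of degree $q$, apply that case to the smooth $q$-dimensional locally closed subvarieties of $B$. The next proposition is the only place where we use the relation (\ref{eq-relation}).

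\begin{proposition}\label{prop-obstruction}
Let $a$ and $s$ be integers with $0\le a<d$, $s\ge1$ and $sa\le b$. Then for general $g_1,\dots,g_s\in\fp_{d-a}$, the space $g_1\fp_a+\dots+g_s\fp_a$ does not surject onto $Q$.
\end{proposition}

\begin{proof}
Suppose that it does. Since $g_1$ is general, $V=X\cap\{g_1=0\}$ is smooth and $\{g_1=0\}$ meets each $\ell_j$ transversely. The Gauss map of $X$ is finite, so we may also assume that $p$ is the only point of $\ell\cap V$ at which $H$ is tangent to $X$.

We first construct a family of zero-cycles. Map $S_a^{\oplus s}$ to $S_d$ by $(A_1,\dots,A_s)\mapsto F+\sum g_iA_i$, and let $B$ be the fiber product of $S_a^{\oplus s}$ and $Z$ over $S_d$. Near the point $o=(0,z)$, it is smooth over $S_a^{\oplus s}$. A point $t\in B$ determines forms $A_{i,t}$, the form $F_t=F+\sum g_iA_{i,t}$, and lines $\ell_j(t)\subset X_{F_t}$. Let $\VV\to B$ be the family with fibers
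$$V_t=\{F_t=g_1=0\}.$$
After replacing $B$ by an \'etale neighborhood of $o$, this family is smooth, and the points of $\ell_j(t)\cap V_t$ are given by sections $\sigma_{j,1},\dots,\sigma_{j,d-a}$. Number them so that $\sigma_{1,1}(o)=p$. Intersecting (\ref{eq-relation}) with the divisor $V_t$ gives
\begin{equation}\label{eq-zerocycle}
\sum_{j,r}c_j[\sigma_{j,r}(t)]=0\quad\text{in }\CH_0(V_t).
\end{equation}

Next we construct a form on $\VV$. Let $M$ be the total space of $\OO_{\PP^n}(a)^{\oplus(s-1)}$, with fiber coordinates $y_2,\dots,y_s$, and let
$$V'=\Big\{g_1=F+\sum_{i\ge2}g_iy_i=0\Big\}\subset M.$$
There is a morphism
$$\psi:\VV\to V',\qquad (t,x)\mapsto\big(x,A_{2,t}(x),\dots,A_{s,t}(x)\big).$$
Along the section $y_i=A_{i,t}$ of $M$, the two equations of $V'$ cut out the smooth variety $V_t$. Hence $V'$ is smooth of dimension $q=n+s-3$ along the image of $\psi$. By adjunction, the canonical bundle of its smooth locus is the pullback of $\OO(e)$, where
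$$e=-(n+1)-(s-1)a+(d-a)+d=2d-n-1-sa\ge m-1.$$
We can therefore choose a product of linear forms $P\in S_e$ that vanishes on $\ell_2,\dots,\ell_k$ but not at $p$. It defines a $q$-form $\omega$ on the smooth locus of $V'$ that vanishes exactly where $P$ does. Applying Theorem \ref{thm-Mumford} to (\ref{eq-zerocycle}) and $\Xi=\psi^*\omega$, we obtain
\begin{equation}\label{eq-trace}
\sum_{j,r}c_j\,(\psi\sigma_{j,r})^*\omega=0 .
\end{equation}

We now choose tangent vectors on which to evaluate (\ref{eq-trace}). A vector $\tau\in T_oB$ consists of forms $A_1,\dots,A_s\in S_a$ and a tangent vector to $Z$ with $\dot F=\sum g_iA_i$. Since $\dot F(p)=0$, we have a linear map
$$\Phi:T_oB\to N\oplus\CC^s,\qquad \tau\mapsto\big(v(p),A_1(p),\dots,A_s(p)\big).$$
We claim that $\Phi$ is onto. Given $w\in N$, Lemma \ref{lem-Q}(1) provides a pair $(\dot F,w)\in E$. By our assumption, we can modify $\dot F$ by an element of $E\cap\fp^2_d$ so that $\dot F=\sum g_iA_i$ with all $A_i\in\fp_a$. Thus the image of $\Phi$ contains $N$. It also surjects onto $\CC^s$, because $B$ is smooth over $S_a^{\oplus s}$. This proves the claim.

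Set $x_0=1$ and use $x_1$ as a coordinate on $\ell$. Write $v=\sum_{j=2}^nv_j\partial_j$, where the $v_j$ are polynomials of degree at most one, and let $f_j=\partial_jF|_\ell$. Equation (\ref{eq-tangent}) reads $\sum f_jv_j+\sum g_iA_i=0$ on $\ell$. Its constant term gives $v_n(0)=0$, and its linear term gives
$$f_n(0)\,v_n'(0)=-\sum_{j=2}^{n-1}f_j'(0)\,v_j(0)-\sum_{i=1}^sg_i'(0)\,A_i(p).$$
Here $f_n(0)\neq0$ and $g_1'(0)\ne0$. So once $v(p)$ and $A_2(p),\dots,A_s(p)$ are prescribed, we can choose $A_1(p)$ to make $v_n$ vanish identically. Since $\Phi$ is onto, there are vectors $\tau_1,\dots,\tau_q\in T_oB$ with the following two properties.
\begin{enumerate}
\item[(a)] Each has $v_n=0$, that is, it moves $\ell$ inside $H$.
\item[(b)] Their images $(v(p),A_2(p),\dots,A_s(p))$ form a basis of $N\oplus\CC^{s-1}$.
\end{enumerate}

Evaluate (\ref{eq-trace}) on $\tau_1\wedge\dots\wedge\tau_q$. The terms with $j\ge2$ are zero because $P$ vanishes on $\ell_j$. Consider a term with $j=1$ and $r\ge2$, and let $p'=\sigma_{1,r}(o)$. By (a), the images of the $\tau_i$ in $T_{(p',0)}V'$ lie in the preimage of $T_{p'}H$. This preimage is a proper subspace. Indeed, $T_{(p',0)}V'$ contains $T_{p'}V$, and $T_{p'}V$ is not contained in $T_{p'}H$ because $T_{p'}V+T_{p'}\ell=T_{p'}X\ne T_{p'}H$. Hence this term is zero as well. Finally, by (b), the images of the $\tau_i$ under $\psi\sigma_{1,1}$ are independent, so they form a basis of $T_{(p,0)}V'$. Since $c_1P(p)\ne0$, the remaining term is nonzero. This contradicts (\ref{eq-trace}).
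\end{proof}

\begin{theorem}\label{thm-codim}
Let $X\subset\PP^n$ be a very general hypersurface of degree $d$, and suppose that $n+m\le 2d$. Then the $m$-dependent lines on $X$ lie in a countable union of subvarieties of codimension at least $2d-n-m+1$ in $X$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-Q}(3), it suffices to show that $\dim Q\ge b+1$ for every family of relations. If $b=0$, Proposition \ref{prop-obstruction} with $a=0$ and $s=1$ says that $Q\ne0$. If $b\ge1$, take $a=1$ and $s=b$. The products $\fp_{d-1}\cdot\fp_1$ span $\fp^2_d$, so adding a general $g\fp_1$ strictly enlarges any proper subspace of $Q$. The image of $g_1\fp_1+\dots+g_b\fp_1$ is a proper subspace by the proposition, so it has dimension at least $b$.
\end{proof}

A locus swept out by lines has codimension at most $n-2$, so we obtain the following.

\begin{corollary}\label{cor-lowindex}
If $m\le 2(d-n+1)$, then any $m$ distinct lines on a very general hypersurface $X\subset\PP^n$ of degree $d$ are linearly independent in $\CH_1(X)_\QQ$.
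\end{corollary}

\section{Independence of all lines}\label{sec-main}

In the proof of Theorem \ref{thm-codim}, each $g_i$ contributed one dimension to $Q$. To treat Fano hypersurfaces of higher index, we show that small contributions force a quotient of $Q$ to come from a curve of low degree, and we exclude such curves using Lemma \ref{lem-Q}(2).

Let $G\times U\to Q$ be a bilinear map of finite dimensional vector spaces whose image spans $Q$. For general $g_1,g_2,\ldots\in G$, set
$$Q_i=g_1U+\dots+g_iU,\qquad \rho_i=\dim Q_i-\dim Q_{i-1}.$$

\begin{lemma}\label{lem-jumps}
The sequence $\rho_i$ is nonincreasing, and $\rho_{i+1}\ge1$ if $Q_i\ne Q$. If $\rho_i=\rho_{i+1}=\rho$, then there is a subspace $K\subset U$ of codimension $\rho$ such that
$$\dim Q/GK\ge(i+1)\rho.$$
\end{lemma}

\begin{proof}
The space $g_{i+1}U$ has dimension $\rho_i$ modulo $Q_{i-1}$, so $\rho_{i+1}\le\rho_i$. If $\rho_{i+1}=0$, then $gU\subset Q_i$ for general $g$, and hence $Q_i=Q$.

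Now suppose that $\rho_i=\rho_{i+1}=\rho$. Let $K=K(g_1,\dots,g_i)$ be the kernel of $g_i:U\to Q/Q_{i-1}$, which has codimension $\rho$. For $g\in G$ and $t\in\CC$, the map $g_i+tg:U\to Q/Q_{i-1}$ has rank at most $\rho$. Differentiating at $t=0$ shows that $gK\subset Q_i$. Therefore
$$K\subset\{u: Gu\subset Q_i\}\subset\{u: g_{i+1}u\in Q_i\}.$$
The outer spaces both have codimension $\rho$, so all three agree. The middle description shows that $K$ is symmetric in $g_1,\dots,g_i$.

The images of $g_iU$ and $g_{i+1}U$ in $Q/Q_{i-1}$ each have dimension $\rho$, and their sum has dimension $2\rho$. The image of $g_{i+1}K$ lies in both, so it is zero. Hence $K$ does not change when $g_i$ is replaced by $g_{i+1}$. By symmetry, $K$ is independent of all of $g_1,\dots,g_i$.

Consider the numbers $\bar\rho_j$ attached to the induced map $G\times U/K\to Q/GK$. They are nonincreasing and at most $\dim U/K=\rho$. Since $GK\subset Q_i$, we have $\bar\rho_{i+1}=\rho$. Thus $\bar\rho_1=\dots=\bar\rho_{i+1}=\rho$, which gives the inequality.
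\end{proof}

We can now prove the main theorem. Its second part relies on a dimension count, Lemma \ref{lem-partials}, which we postpone until after the proof.

\begin{theorem}\label{thm-main}
Let $X\subset\PP^n$ be a very general hypersurface of degree $d$, where $n\ge3$, and let $m\ge2$. Any $m$ distinct lines on $X$ are linearly independent in $\CH_1(X)_\QQ$ in each of the following cases.
\begin{enumerate}
\item $3n+2m\le 4d+2$ and $m\le d-4$.
\item $n+2m\le(5/3-\epsilon)d$ and $d\ge d_0$, where $\epsilon>0$ and $d_0$ depends only on $\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that there is a family of relations $Z$, and keep the notation of \S\ref{sec-outside}. Since $Z$ dominates $S_d$, the form $F$ is general. For an integer $a\ge1$ to be chosen, we apply Lemma \ref{lem-jumps} to the multiplication map $G\times U\to Q$, where $G=\fp_{d-a}$ and $U=\fp_a$. Let $s=\lfloor b/a\rfloor$. Proposition \ref{prop-obstruction} and Lemma \ref{lem-Q}(3) give
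\begin{equation}\label{eq-jumps}
\rho_1\ge\dots\ge\rho_{s+1}\ge1,\qquad \rho_1+\dots+\rho_{s+1}\le n-2.
\end{equation}
We will also use that $\fp^2\cap I_\Lambda=\fp I_\Lambda$ for a linear space $\Lambda$ through $p$. This is clear in coordinates in which both ideals are monomial.

\medskip
{\em Proof of (1).} Take $a=1$. The first hypothesis says that $2b\ge n-2$, so $s=b\ge1$, and (\ref{eq-jumps}) forces $\rho_b=\rho_{b+1}=1$. By Lemma \ref{lem-jumps}, there is a hyperplane $K\subset\fp_1$ with $\dim Q/GK\ge b+1$. It defines a line $\Lambda$ through $p$, and $\fp^2_d/GK$ is the space of forms of degree $d$ on $\Lambda$ that vanish twice at $p$. Some partial derivative of $F$ is nonzero at $p$, so Lemma \ref{lem-Q}(2) gives
$$b+1\le (d-1)-\dim\,(J\cap\fp)|_\Lambda=d-\dim J|_\Lambda .$$
For a fixed line $\Lambda$, the $n-1$ normal derivatives of $F$ along $\Lambda$ can be arbitrary elements of the $d$-dimensional space $H^0(\OO_\Lambda(d-1))$. The locus where they have rank at most $d-b-1$ is empty or has codimension
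$$(b+1)(n-d+b)=(b+1)(d-m)\ge \frac n2\cdot4=2n.$$
The lines in $\PP^n$ form a family of dimension $2n-2$, so a general $F$ has no such line. This is a contradiction.

\medskip
{\em Proof of (2).} We may assume that $\epsilon<1$. Fix an integer $a>24/\epsilon$. All implied constants below depend only on $\epsilon$, and we take $d$ large. The hypothesis gives $n\le 5d/3$ and $d/3\le b\le 2d$.

By (\ref{eq-jumps}), we have $\rho_i\le n/i=O(1)$ for $s/2\le i\le s+1$. Hence there is an index $i\le s$ with $i=s-O(1)$ and $\rho_i=\rho_{i+1}=\rho$, where $1\le\rho=O(1)$. Lemma \ref{lem-jumps} gives a subspace $K\subset\fp_a$ of codimension $\rho$ such that
\begin{equation}\label{eq-lower}
\frac{\rho}{a}\,b\le\dim Q/GK+O(1).
\end{equation}
Let $\fa$ be the ideal generated by $K$, and let $\Gamma\subset\PP^n$ be the scheme that it defines. Then $\dim(S/\fa)_a=\rho+1$ and $GK=(\fp\fa)_d$. Let $\delta$ be the degree of $\Gamma$ if $\dim\Gamma=1$. Set $\delta=0$ if $\Gamma$ is finite, and $\delta=\infty$ if $\dim\Gamma\ge2$.

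A general linear form is a nonzerodivisor modulo the saturated ideal of $\Gamma$, and the corresponding hyperplane section of $\Gamma$ imposes at least $\min(j+1,\delta)$ conditions on forms of degree $j$. Hence $\rho+1\ge\sum_{j=0}^a\min(j+1,\delta)$, which implies
\begin{equation}\label{eq-rho}
\rho\ge\min(\delta,5)\,a-6.
\end{equation}
If $\delta\ge5$, then (\ref{eq-lower}), (\ref{eq-rho}) and $\dim Q\le n$ give $5b-n\le 12d/a+O(1)$. On the other hand,
$$5b-n=10d-6n-5m\ge6\epsilon d,$$
which is a contradiction for large $d$. So $\delta\le4$.

We next reduce to a bounded number of variables. By Macaulay's theorem on the growth of Hilbert functions, $\dim(S/\fa)_{a+1}$ is bounded in terms of $a$ and $\rho$. For a linear functional $\lambda$ on $(S/\fa)_{a+1}$, the linear forms $y$ with $\lambda(yS_a)=0$ have codimension at most $\rho+1$ in $S_1$. Letting $\lambda$ run over a basis, we see that the linear forms $y$ with $yS_a\subset\fa$ cut out a linear space $\Lambda$ of dimension $O(1)$. It contains $\Gamma$, and in particular $p$. Set
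$$R=S/(I_\Lambda+\fp\fa).$$
For $d\ge a+2$ we have $(\fp^2\cap I_\Lambda)_d=(\fp I_\Lambda)_d\subset(\fp\fa)_d$, so $\fp^2_d/GK$ injects into $R_d$. Let $\mu$ be the dimension of the image of $\fp_1J$ in $R_d$. The space $J\cap\fp$ has codimension one in $J$, and $\dim R_1=O(1)$. Therefore Lemma \ref{lem-Q}(2) gives
$$\dim Q/GK\le\dim R_d-\mu+O(1).$$
Ideals generated in bounded degree in a bounded number of variables have only finitely many Hilbert functions. This applies to $R$ and to its quotients by linear forms. Since $\Proj R$ agrees with $\Gamma$ away from $p$, we get $\dim R_d=\delta d+O(1)$. Hence
\begin{equation}\label{eq-upper}
\frac\rho a\,b\le\delta d-\mu+O(1).
\end{equation}
The left side is at least $d/(3a)$, so $\delta\ne0$.

We are left with $1\le\delta\le4$. We claim that
\begin{equation}\label{eq-mu}
\mu\ge\delta\theta-O(\sqrt d),\qquad\text{where}\quad\theta=\frac{n+\min(n,d)}4 .
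\end{equation}
Note that $\theta\le\min(n,d)$, because $n\le2d$. For $y\in\fp_1$, write $\dim yR_{d-1}=\delta(y)d+O(1)$, where $\delta(y)$ is an integer between $0$ and $\delta$. A general $y\in\fp_1$ vanishes on no curve in $\Proj R$, so it has $\delta(y)=\delta$. There are three cases.

First suppose that $\delta=1$. Lemma \ref{lem-partials}, applied to the span of a general $y\in\fp_1$, gives $\mu\ge\min(n,d)-O(\sqrt d)$, as required.

Next suppose that $0<\delta(y)<\delta$ for some $y\in\fp_1$. The ring $R/yR$ defines a curve of degree $\delta-\delta(y)$. Apply Lemma \ref{lem-partials} to $y$ in $R$, and to a general $y'\in\fp_1$ in $R/yR$. Since $yJ$ maps to zero in $R/yR$, the two estimates add, and
$$\mu\ge\min\big(n,\delta(y)d\big)+\min\big(n,(\delta-\delta(y))d\big)-O(\sqrt d).$$
If $\delta=2$, the sum of the two minima is $2\min(n,d)\ge2\theta$. If $\delta\ge3$, one of the minima equals $n$, so their sum is at least $4\theta$.

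Finally suppose that $\delta\ge2$ and that $\delta(y)\in\{0,\delta\}$ for all $y\in\fp_1$. The $y$ with $\delta(y)=0$ are those that vanish on the scheme $\Proj R$ away from finitely many points, so they form a subspace of $\fp_1$. This subspace has codimension at least two, since otherwise $\Proj R$ would lie in a line away from finitely many points, and $\delta$ would be at most one. So there is a two-dimensional space $Y\subset\fp_1$ with $\delta(y)=\delta$ for all nonzero $y\in Y$. Lemma \ref{lem-partials} gives $\mu\ge\min(2n,\delta d)-O(\sqrt d)$. Since $2n\ge4\theta$ and $d\ge\theta$, this proves (\ref{eq-mu}).

Combining (\ref{eq-rho}), (\ref{eq-upper}) and (\ref{eq-mu}), and dividing by $\delta$, we find
$$b+\theta-d\le\frac{12d}{a}+O(\sqrt d).$$
The left side equals $(5d-3n-4m)/4$ if $n\ge d$, and $d-n/2-m$ if $n\le d$. In both cases it is at least $\epsilon d/2$ by hypothesis. Since $12/a<\epsilon/2$, this is impossible for large $d$.
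\end{proof}

\begin{lemma}\label{lem-partials}
For all positive integers $r$ and $e$ there is a constant $C$ such that, for all $n$ and $d$, a general $F\in S_d$ has the following property. Let $R$ be the quotient of the coordinate ring of a linear space $\Lambda\subset\PP^n$ of dimension at most $r$ by an ideal generated in degrees at most $e$. Let $Y\subset R_1$ be a subspace of dimension $q\in\{1,2\}$, and let $D$ be a nonnegative integer such that $\dim yR_{d-1}\ge D$ for all nonzero $y\in Y$. Then the image of $YJ$ in $R_d$ has dimension at least
$$\min(qn,D)-C\sqrt n.$$
\end{lemma}

\begin{proof}
Given $n$ and $d$, only finitely many values of $D$ occur, so we may fix $D$ and $q$. The triples $(\Lambda,R,Y)$ satisfying the hypothesis form a constructible family of dimension at most $C_1n$, where $C_1$ depends only on $r$ and $e$. It suffices to show that, for each triple, the forms $F$ violating the conclusion have codimension greater than $C_1n$.

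Fix a triple, and let
$$i_0=\min\big(n-r,\ \lfloor(D-\sqrt n)/q\rfloor\big).$$
Then $qi_0\ge\min(qn,D)-\sqrt n-2r-2$, so we may assume that $i_0\ge1$. Choose $i_0$ independent directions normal to $\Lambda$, and let $u_1,\dots,u_{i_0}\in R_{d-1}$ be the images of the corresponding derivatives of $F$. The map $F\mapsto(u_1,\dots,u_{i_0})$ is linear and surjective. Let $W_i=Yu_1+\dots+Yu_i\subset R_d$, and call $i$ {\em deficient} if $\dim W_i<\dim W_{i-1}+q$.

Fix $u_1,\dots,u_{i-1}$. If $i$ is deficient, then $yu_i\in W_{i-1}$ for some nonzero $y\in Y$. For each $y$, this is a linear condition on $u_i$ of codimension at least $D-q(i-1)$. Up to scale, $y$ moves in a family of dimension $q-1$. So the $u_i$ that make $i$ deficient have codimension greater than $D-qi\ge\sqrt n$. Choosing the $u_i$ one at a time, we conclude that the locus where at least $t\ge1$ indices are deficient has codimension greater than $t\sqrt n$.

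Take $t=\lceil C_1\sqrt n\rceil$. Outside a locus of codimension greater than $C_1n$, we then have $\dim W_{i_0}\ge q(i_0-t)$. Since $W_{i_0}$ lies in the image of $YJ$, the lemma follows.
\end{proof}

Taking $m=2$ in Corollary \ref{cor-lowindex} and Theorem \ref{thm-main}, with $\epsilon/2$ in place of $\epsilon$, gives the following.

\begin{corollary}
Let $X\subset\PP^n$ be a very general hypersurface of degree $d$. The variety of lines on $X$ injects into $\CH_1(X)_\QQ$ if $n\le d$, if $d\ge6$ and $3n\le4d-2$, or if $n\le(5/3-\epsilon)d$ and $d$ is large in terms of $\epsilon>0$.
\end{corollary}

\begin{remark}
Theorem \ref{thm-codim} shows that very general lines on a Fano hypersurface are separated from all other lines up to $n=2d-2$, while conjecturally no two lines are separated once $n\ge2d$. It would be interesting to know whether $5/3$ can be replaced by $2$ in Theorem \ref{thm-main}. The argument above stops at $5/3$, where it can no longer exclude that $\Gamma$ is a plane quintic.
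\end{remark}

\end{document}
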